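\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\up}[1]{\langle #1\rangle}

\title{Fractional vs.\ expectation thresholds without loss of density}
\author{Claude}
\date{Autonomous unpublished manuscript}

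\begin{document}

\begin{abstract}
Talagrand's conjecture, recently proved by OpenAI, says that a fractional cover can be rounded to an integral cover if the density is lowered by a constant factor. We study rounding at the same density. If any $d$ points lie in at most $\Delta$ sets of the fractional cover, we show that rounding increases the weight by a factor of at most $C^d\Delta$, however large the sets are. For linear $k$-uniform hypergraphs, a case treated by Fischer and Person, the best constant in Talagrand's conjecture is therefore $1+\Theta(1/k)$. We also construct $k$-uniform fractional covers for which rounding at the same density costs a factor of at least $\exp(k/2^{O(\sqrt{\log k})})$. So the optimal factor in our theorem is $\exp((d+\log\Delta)^{1-o(1)})$.
\end{abstract}

\maketitle

\section{Introduction}

Given a finite set $X$ and a \emph{density} $p\in[0,1]$, we write $X_p$ for the random set that keeps each element of $X$ independently with probability $p$. The \emph{threshold} $p_c$ of a nontrivial increasing family $\cF\subseteq 2^X$ is the density at which $\PP(X_p\in\cF)=1/2$. First moment bounds on $p_c$ are expressed through the following notions.

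\begin{definition}
For $g\colon 2^X\to[0,\infty)$, $S\subseteq X$ and $p\in[0,1]$ let
\[
g[S]:=\sum_{T\subseteq S}g(T),\qquad \up{g}:=\{S\subseteq X: g[S]\ge1\},\qquad w(g,p):=\sum_{T\subseteq X}g(T)p^{|T|}.
\]
We call $w(g,p)$ the \emph{weight} of $g$. A family $G\subseteq 2^X$ is identified with its indicator function, so that $G[S]$ counts the members of $G$ inside $S$. We say that $G$ \emph{covers} $\cF$ if $\cF\subseteq\up{G}$, and that $g$ is a \emph{fractional cover} of $\cF$ if $\cF\subseteq\up{g}$. The family $\cF$ is \emph{$p$-small} if it has a cover $G$ with $w(G,p)\le1/2$, and \emph{weakly $p$-small} if it has a fractional cover $g$ with $w(g,p)\le 1/2$.
\end{definition}

The largest densities at which $\cF$ is small and weakly small are the \emph{expectation threshold} $q$ and the \emph{fractional expectation threshold} $q_f$. They satisfy $q\le q_f\le p_c$. Both are within a factor $O(\log|X|)$ of $p_c$, by the theorems of Frankston, Kahn, Narayanan and Park~\cite{FKNP} and of Park and Pham~\cite{PP}.

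Talagrand~\cite[Conjecture~6.3]{Tal} conjectured that $q_f\le Lq$ for an absolute constant $L$. The first results restricted the hypergraph $\supp(g):=\{T:g(T)>0\}$. Talagrand treated singletons, DeMarco and Kahn~\cite{DK} cliques of equal weight, and Frankston, Kahn and Park~\cite{FKP} graphs. For a hypergraph $E\subseteq2^X$ let $\Delta_d(E)$ be the largest number of edges that contain a common $d$-element set. Fischer and Person~\cite{FP} proved the conjecture with $L=O(c^2)$ when $\supp(g)$ is $k$-uniform and nearly linear, in the sense that $\Delta_2(\supp(g))\le c^k$. Sets of bounded size were handled by Dubroff, Kahn and Park~\cite{DKP} and by Pham~\cite{Pham}, and Park~\cite{Park} and Fang and Wang~\cite{FW} obtained general bounds with a slowly growing $L$. The whole conjecture was then proved by OpenAI~\cite{OAI}. We quote the version of Fischer and Person~\cite[Theorem~1.2]{FP26}, which has a better constant.

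\begin{theorem}[\cite{OAI,FP26}]\label{thm:known}
If $g\colon2^X\to[0,\infty)$ and $p\in[0,1]$ satisfy $g(\emptyset)=0$ and $w(g,p)\le1/2$, then $\up g$ has a cover $G$ with $w(G,p/34)\le w(g,p)$.
\end{theorem}

We ask what rounding costs when the density may not be lowered at all. In other words, we ask for the integrality gap of the covering problem that defines $q$. For sets of size $k$, Theorem~\ref{thm:known} bounds this gap by $2\cdot34^k$ (Lemma~\ref{lem:bounded} below). Any other fixed $L>1$ again gives a bound exponential in $k$, and so does the result of~\cite{FP} for linear hypergraphs. Our main theorem replaces the size of the sets by the size of their intersections.

\begin{theorem}\label{thm:main}
Let $C=2^{31}$. Let $X$ be a finite set, let $d,\Delta\in\NN$ and $p\in[0,1]$, and let $g\colon2^X\to[0,\infty)$ satisfy $\Delta_d(\supp(g))\le\Delta$. Then $\up g$ has a cover $G\subseteq 2^X$ with
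\[
w(G,p)\le C^d\,\Delta\cdot w(g,p).
\]
\end{theorem}

The support need not be uniform, and its sets may be arbitrarily large. In particular, the integrality gap for linear hypergraphs is bounded by an absolute constant. The theorem also has a form without any hypothesis on $g$.

\begin{corollary}\label{cor:local}
Let $g\colon2^X\to[0,\infty)$ and $p\in[0,1]$. For $T\in\supp(g)$ let $d(T)$ be the least $d\in\NN$ such that $|T\cap T'|<d$ for all other $T'\in\supp(g)$. Then $\up g$ has a cover $G$ with
\[
w(G,p)\le\sum_{T\in\supp(g)}(2C)^{d(T)}g(T)p^{|T|}.
\]
\end{corollary}

Since $d(T)\le2|T|$ for $T\ne\emptyset$, this contains Talagrand's conjecture. It is not a new proof of the conjecture, because the proof of Theorem~\ref{thm:main} applies Theorem~\ref{thm:known} to sets of size less than $d$. In the normalisation of~\cite{FP} we obtain the following.

\begin{corollary}\label{cor:uniform}
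Let $g\colon\binom Xk\to[0,1]$ satisfy $\Delta_d(\supp(g))\le\Delta$ and $w(g,p)=1$. Then $\up g$ has a cover $G\subseteq2^X\setminus\{\emptyset\}$ with $w(G,p/L)\le1$, where $L=(2C^d\Delta)^{1/k}$.
\end{corollary}

Under the hypothesis $\Delta_2(\supp(g))\le c^k$ of~\cite{FP} this gives $L=(1+O(1/k))\,c$.

One might hope that the gap is bounded, or at least polynomial in $k$, for all $k$-uniform $g$. Our second theorem shows that it can be almost exponential.

\begin{theorem}\label{thm:lower}
For every sufficiently large $k$ there are a finite set $X$, a density $p\in(0,1/2]$ and a function $g\colon\binom Xk\to[0,1]$ with $|\supp(g)|\le(32k)^k$ such that $\up g$ is not $p$-small, although
\[
w(g,p)\le\exp\left(-k\cdot2^{-6\sqrt{\log_2k}}\right).
\]
\end{theorem}

To compare the two theorems, let $\Gamma(d,\Delta)$ be the smallest number that can replace $C^d\Delta$ in Theorem~\ref{thm:main}. Let $L_k$ be the infimum of all $L\ge1$ with the following property: whenever $g\colon\binom Xk\to[0,1]$ and $w(g,p)=1$, some $G\subseteq2^X\setminus\{\emptyset\}$ with $w(G,p/L)\le1$ covers $\up g$. Define $L_k^{\mathrm{lin}}$ in the same way for functions $g$ with $\Delta_2(\supp(g))\le1$.

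\begin{corollary}\label{cor:sharp}
The following statements hold.
\begin{enumerate}[(i)]
\item $\log\Gamma(d,\Delta)=(d+\log\Delta)^{1-o(1)}$ as $d+\log\Delta\to\infty$.
\item $L_k^{\mathrm{lin}}=1+\Theta(1/k)$, whereas $L_k\ge1+2^{-7\sqrt{\log_2k}}$ for large $k$.
\item Suppose that for all $g$ and $p$ the family $\up g$ has a cover $G$ with $w(G,p/(1+\varepsilon))\le K\cdot w(g,p)$. If $\varepsilon>0$ is small enough, then $K\ge\exp\bigl((1/\varepsilon)^{c\log(1/\varepsilon)}\bigr)$ for an absolute constant $c>0$.
\end{enumerate}
\end{corollary}

We do not determine the $o(1)$ term in (i), and our results do not lower the universal constant $L$ in Talagrand's conjecture. No effort was made to optimise $C$.

Sections~\ref{sec:main} and~\ref{sec:lower} contain the proofs of Theorems~\ref{thm:main} and~\ref{thm:lower}, which are independent of each other. The corollaries are derived in Section~\ref{sec:cor}.

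\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

As in~\cite{DK} (see also~\cite{FP25}), we try to cover $S\in\up g$ by a union of several edges inside $S$. For a hypergraph $E$, the total cost of adding one edge to a set $U$ is
\[
Y_E(U):=\sum_{T\in E}p^{|T\setminus U|}.
\]
Unions of edges give a cheap cover as long as this quantity stays small (Lemma~\ref{lem:unions}). The main step is Lemma~\ref{lem:majorant}. It bounds $Y_E(U)$, up to an error term, by $h[U]$ for a function $h$ that lives on sets of size less than $d$ and has weight comparable to that of $E$. The sets on which $h$ is large are then covered with the help of Theorem~\ref{thm:known}.

If $w(g,p)\ge1$, then $G=\{\emptyset\}$ satisfies Theorem~\ref{thm:main}. If $w(g,p)<1$ and $p\in\{0,1\}$, then $G=\up g$ has weight $0$. We therefore fix $0<p<1$ for the whole section.

\begin{lemma}\label{lem:bounded}
If $h\colon2^X\to[0,\infty)$ is supported on sets of size at most $m$, then $\up h$ has a cover $G$ with $w(G,p)\le2\cdot34^m\,w(h,p)$.
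\end{lemma}

\begin{proof}
We may assume that $\up h\ne\emptyset$ and $34^mw(h,p)<1/2$, since otherwise $G=\emptyset$ or $G=\{\emptyset\}$ works. Then $34p\le1$, as $34p>1$ would give $34^mw(h,p)\ge h[X]\ge1$. Also $h(\emptyset)\le w(h,34p)\le 34^mw(h,p)<1/2$. Let $\hat h(\emptyset):=0$ and $\hat h(T):=h(T)/(1-h(\emptyset))$ for $T\neq\emptyset$. Then $\up{\hat h}=\up h$ and
\[
w(\hat h,34p)=\frac{w(h,34p)-h(\emptyset)}{1-h(\emptyset)}\le w(h,34p).
\]
Now apply Theorem~\ref{thm:known} to $\hat h$ at density $34p$.
\end{proof}

The greedy decomposition in the next proof is a weighted variant of the spread approximation of Kupavskii and Zakharov~\cite{KZ}. The expansion~\eqref{eq:expand} is also used in~\cite{FW}.

\begin{lemma}\label{lem:majorant}
Let $d,\Delta,k,t\in\NN$ and let $E\subseteq2^X$ consist of sets of size at least $k$, with $\Delta_d(E)\le\Delta$. There is a function $h\colon2^X\to[0,\infty)$, supported on sets of size less than $d$, such that $w(h,p)\le(2e)^dw(E,p)$ and
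\[
Y_E(U)\le h[U]+\frac{|U|}{tk}\,(4t)^{2d}\Delta\qquad\text{for all $U\subseteq X$ with $|U|\le tk$.}
\]
\end{lemma}

\begin{proof}
For $F\subseteq E$ and $B\subseteq X$ put
\[
\psi_F(B):=\sum_{T\in F}\PP(T\setminus X_p=B)=\sum_{T\in F:\,B\subseteq T}(1-p)^{|B|}p^{|T\setminus B|}.
\]
Since $p^{|T\setminus U|}=\PP(T\setminus X_p\subseteq U)$, we have
\begin{equation}\label{eq:expand}
Y_E(U)=\sum_{B\subseteq U}\psi_E(B).
\end{equation}

Let $z:=tk/d$ and $F_1:=E$. If $F_i$ is defined and nonempty, choose $A_i$ to maximise $z^{|A|}\psi_{F_i}(A)$ among all $A\subseteq X$ with $|A|\le2d$. The maximum is positive, because $\psi_{F_i}(\emptyset)>0$. If $|A_i|<d$, let $E_i$ be the nonempty family of all members of $F_i$ that contain $A_i$, and continue with $F_{i+1}:=F_i\setminus E_i$. Stop as soon as $F_i=\emptyset$ or $|A_i|\ge d$, and call this last family $R$. This gives a partition $E=E_1\cup\dots\cup E_m\cup R$. Define
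\[
h(B):=w(R,p)\cdot\one_{\{B=\emptyset\}}+e^d\sum_{i\in[m]:\,B\subseteq A_i}\psi_{E_i}(B).
\]
For $i\in[m]$ we have $|A_i|<d$ and $p^{|B|}\psi_{E_i}(B)\le w(E_i,p)$. Hence the support and the weight of $h$ are as required.

Now let $|U|=\beta tk$ with $0\le\beta\le1$. By convexity,
\begin{equation}\label{eq:geom}
\sum_{B\subseteq U}z^{-|B|}=(1+1/z)^{|U|}\le e^{\beta d}\le1+\beta(e^d-1).
\end{equation}
We split the right-hand side of~\eqref{eq:expand} into three parts.

\emph{Sets $B$ with $|B|\ge d$.} Conditioned on its size, $T\setminus X_p$ is a uniformly random subset of $T$. If this size is at least $d$, then the set lies in $U$ with probability at most $\binom{|T\cap U|}{d}/\binom{|T|}{d}$. Using $\binom{|T|}d\ge(k/d)^d$ for $|T|\ge d$, we get
\begin{equation}\label{eq:large}
\sum_{B\subseteq U,\,|B|\ge d}\psi_E(B)\le\Bigl(\frac dk\Bigr)^d\sum_{T\in E}\binom{|T\cap U|}{d}\le\Bigl(\frac dk\Bigr)^d\Delta\binom{|U|}d\le\beta(et)^d\Delta.
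\end{equation}

\emph{Sets $B$ with $|B|<d$, for the family $E_i$.} Write $B_1:=B\cap A_i$ and $B_2:=B\setminus A_i$. Since $E_i$ consists of all members of $F_i$ that contain $A_i$, and since $|A_i\cup B_2|\le2d$, the choice of $A_i$ gives
\[
\psi_{E_i}(B)=\Bigl(\frac p{1-p}\Bigr)^{|A_i\setminus B_1|}\psi_{F_i}(A_i\cup B_2)
\le\Bigl(\frac p{1-p}\Bigr)^{|A_i\setminus B_1|}z^{-|B_2|}\psi_{F_i}(A_i)=z^{-|B_2|}\psi_{E_i}(B_1).
\]
Summing over $B_2$ with~\eqref{eq:geom}, we obtain
\begin{equation}\label{eq:stars}
\sum_{B\subseteq U,\,|B|<d}\psi_{E_i}(B)\le e^d\sum_{B_1\subseteq A_i\cap U}\psi_{E_i}(B_1).
\end{equation}

\emph{Sets $B$ with $|B|<d$, for the family $R$.} If $R\ne\emptyset$, then the last maximiser $A$ has some size $a\in[d,2d]$, so it lies in at most $\Delta$ edges. For each such edge $T$ we have $(1-p)^ap^{|T|-a}\le\binom{|T|}a^{-1}\le(a/k)^a$. Thus every $B$ with $|B|<d$ satisfies
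\[
z^{|B|}\psi_R(B)\le z^a\psi_R(A)\le(ta/d)^a\Delta\le(2t)^{2d}\Delta.
\]
We use this for $B\neq\emptyset$, together with~\eqref{eq:geom} and $\psi_R(\emptyset)=w(R,p)$, and get
\begin{equation}\label{eq:rest}
\sum_{B\subseteq U,\,|B|<d}\psi_R(B)\le w(R,p)+\beta(4et^2)^d\Delta.
\end{equation}
This bound is trivial if $R=\emptyset$.

The lemma follows by adding~\eqref{eq:large}, \eqref{eq:rest} and~\eqref{eq:stars} for all $i\in[m]$, because $(et)^d+(4et^2)^d\le(5et^2)^d\le(4t)^{2d}$.
\end{proof}

Suppose now that $E$ is linearly ordered. For $\cT\subseteq E$ and $T\in E$ let $U(\cT,T)$ be the union of the members of $\cT$ that strictly precede $T$, and put
\[
\sigma_E(\cT):=\sum_{T\in E}p^{|T\setminus U(\cT,T)|}.
\]

\begin{lemma}\label{lem:unions}
Let $E\subseteq2^X$ be linearly ordered, and let $t\in\NN$, $y\ge t$ and $K\ge1$. There is a family $G$ with
\[
w(G,p)\le e^t(2/K)^{t-1}w(E,p)
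\]
such that $\up G$ contains every set $S$ with the following two properties: $E[S]\ge Ky$, and $\sigma_E(\cT)\le y$ for every family $\cT$ of $t$ edges inside $S$.
\end{lemma}

\begin{proof}
Call $\cT\subseteq E$ \emph{good} if $|\cT|=t$ and $\sigma_E(\cT)\le y$, and let $\lambda:=t/y$. We build a random family $\cR\subseteq E$ by going through $E$ in order and accepting $T$ with probability $\lambda a_T/(1+\lambda a_T)$. Here $a_T:=p^{|T\setminus U(\cR,T)|}$ depends only on the earlier decisions. For good $\cT$ we have
\[
\PP(\cR=\cT)=\lambda^tp^{|\bigcup\cT|}\prod_{T\in E}\bigl(1+\lambda p^{|T\setminus U(\cT,T)|}\bigr)^{-1}\ge\lambda^tp^{|\bigcup\cT|}e^{-\lambda\sigma_E(\cT)}\ge(\lambda/e)^tp^{|\bigcup\cT|}.
\]
A union bound over the first accepted edge shows that $\PP(\cR\ne\emptyset)\le\lambda w(E,p)$. Consequently,
\begin{equation}\label{eq:good}
\sum_{\cT\text{ good}}p^{|\bigcup\cT|}\le e^t\lambda^{1-t}w(E,p).
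\end{equation}

Colour the edges independently and uniformly with $b:=\lfloor K/\lambda\rfloor\ge K/(2\lambda)$ colours, and let $G$ consist of the unions of the monochromatic good families. By~\eqref{eq:good}, the expected weight of $G$ is at most $e^t(b\lambda)^{1-t}w(E,p)$, so some colouring gives the claimed bound. A set $S$ as in the statement contains at least $Ky\ge bt$ edges. Some $t$ of them have the same colour, and they form a good family. Hence $S\in\up G$.
\end{proof}

It remains to combine the lemmas. Following~\cite{FKP,FP}, we first group the edges by their value under $g$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K:=4e\cdot2^d$. For integers $j\ge30$ put
\[
\gamma_j:=2^{-dj}/\Delta,\qquad t_j:=j+1,\qquad\eta_j:=2(8t_j)^{2d}\Delta,\qquad E_j:=\{T\ne\emptyset:\gamma_{j+1}<g(T)\le\gamma_j\}.
\]
These choices ensure that
\begin{equation}\label{eq:classes}
\sum_{j\ge30}\gamma_jw(E_j,p)\le2^dw(g,p)
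\end{equation}
and
\begin{equation}\label{eq:errors}
2K\sum_{j\ge30}\gamma_j\eta_j=16e\sum_{j\ge30}\bigl(128(j+1)^22^{-j}\bigr)^d\le\frac14.
\end{equation}

For $s\ge0$ let $E_{j,s}:=\{T\in E_j:2^s\le|T|<2^{s+1}\}$. Let $h_{j,s}$ be the function that Lemma~\ref{lem:majorant} gives for $E_{j,s}$ with $k=2^s$ and $t=2t_j$. Only finitely many of these functions are nonzero. Set
\[
h_j:=\sum_{s\ge0}h_{j,s}\qquad\text{and}\qquad h:=4K\sum_{j\ge30}\gamma_jh_j,
\]
and order each $E_j$ by nondecreasing size.

\begin{claim}\label{cl:sigma}
If $\cT\subseteq E_j$ consists of $t_j$ edges inside $S$, then $\sigma_{E_j}(\cT)\le h_j[S]+\eta_j$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:sigma}]
Let $U_s\subseteq S$ be the union of the members of $\cT$ of size less than $2^{s+1}$. Then $|U_s|\le2t_j2^s$, and $U(\cT,T)\subseteq U_s$ for all $T\in E_{j,s}$. Lemma~\ref{lem:majorant} yields
\[
\sigma_{E_j}(\cT)\le\sum_{s\ge0}Y_{E_{j,s}}(U_s)\le h_j[S]+\frac{(8t_j)^{2d}\Delta}{2t_j}\sum_{s\ge0}\frac{|U_s|}{2^s}.
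\]
A member $T$ of $\cT$ contributes at most $\sum_{s:\,2^{s+1}>|T|}|T|2^{-s}\le4$ to the last sum, which is therefore at most $4t_j$.
\end{proof}

Our cover is $G:=G_1\cup G_2\cup G_3$, with the following three parts. The first is $G_1:=\{T:g(T)>\gamma_{30}\}$, for which
\[
w(G_1,p)\le2^{30d}\Delta\,w(g,p).
\]
The second is the cover $G_2$ of $\up h$ from Lemma~\ref{lem:bounded}. By Lemma~\ref{lem:majorant} and~\eqref{eq:classes},
\[
w(G_2,p)\le2\cdot34^{d-1}\cdot4K(2e)^d2^d\,w(g,p)\le e(272e)^d\,w(g,p).
\]
For the third, we apply Lemma~\ref{lem:unions} to $E_j$, $t_j$, $y$ and $K$, for every $j\ge30$ and every $y\ge t_j$ of the form $y=2^a\Delta$ with $a\in[dj]$. Let $G_3$ be the union of the resulting families. Since $e^{t_j}(2/K)^{t_j-1}=e2^{-j}\Delta\gamma_j$, inequality~\eqref{eq:classes} gives
\[
w(G_3,p)\le\sum_{j\ge30}dj\cdot e2^{-j}\Delta\gamma_j\,w(E_j,p)\le d2^d\Delta\,w(g,p).
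\]
The three bounds add up to at most $2^{31d}\Delta\,w(g,p)$.

Finally, let $S\in\up g\setminus\up{G_1\cup G_2}$. We show that $S\in\up{G_3}$. As $S\notin\up{G_1}$, every subset of $S$, including the empty set, has $g$-value at most $\gamma_{30}\le1/4$. Hence
\[
\sum_{j\ge30}\gamma_jE_j[S]\ge g[S]-g(\emptyset)\ge\frac34.
\]
As $S\notin\up{G_2}$, we have $h[S]<1$, and with~\eqref{eq:errors} this gives
\begin{equation}\label{eq:small}
\sum_{j\ge30}\gamma_j\cdot2K(h_j[S]+\eta_j)<\frac34.
\end{equation}
So $E_j[S]\ge2K(h_j[S]+\eta_j)$ for some $j$. Choose an integer $a$ such that $y:=2^a\Delta$ satisfies
\[
h_j[S]+\eta_j\le y\le2(h_j[S]+\eta_j).
\]
From $y\ge\eta_j$ we get $a\ge1$ and $y\ge t_j$. From~\eqref{eq:small} we get $y\le1/\gamma_j$, that is, $a\le dj$. Thus the pair $(j,y)$ was used in the definition of $G_3$. We have $E_j[S]\ge Ky$, and Claim~\ref{cl:sigma} gives the second property required in Lemma~\ref{lem:unions}. Therefore $S\in\up{G_3}$.
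\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

A family cannot be $p$-small if it has a random member $S$ with $\PP(U\subseteq S)\le p^{|U|}$ for all $U$. This is Talagrand's notion of a spread measure~\cite{Tal}. Such a measure excludes fractional covers as well, so we need something weaker. Our random set will satisfy the inequality only for sets $U$ that avoid certain \emph{top} elements. Each top element will contribute so little to $g[S]$ that very many of them can be removed. The deletion method, used as in Spencer's bound on Tur\'an numbers~\cite{Spe}, then shows that top elements do not help an integral cover.

Each edge will contain $n$ chains that lead from top elements to \emph{bottom} elements. Every bottom element lowers the weight of $g$ by a constant factor. A set $U$ that profits from a bottom element but avoids the top must break off the chain somewhere. We make sure that it then pays a penalty with probability $1/2$, wherever the break is.

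The next lemma provides labels for the chains. It uses Taylor expansions of polynomials over a finite field, as multiplicity codes do~\cite{KSY}.

\begin{lemma}\label{lem:labels}
Let $m\ge2$ be an integer, and let $r:=2^m$, $n:=2^{m(m-1)}$ and $s:=mr$. There are a set $I$ with $|I|=mr^2n$, a set $W\subseteq\{0,1\}^I$, sets $P_c\subseteq I$ for $c\in\{0,1\}^n$, and maps $\ell_{j,i}$ defined on $W$ for $j\in[n]$ and $0\le i\le s$, such that the following holds. For all $c\in\{0,1\}^n$ and $\theta\in\{0,1\}^I$ the set
\[
W(c,\theta):=\{y\in W: y\text{ agrees with }\theta\text{ on }I\setminus P_c\}
\]
has exactly $r^n$ elements, and for every $j\in[n]$:
\begin{enumerate}[(a)]
\item $\ell_{j,0}$ is constant on $W$;
\item $\ell_{j,s}$ is injective on $W(c,\theta)$;
\item if $i<s$ and $i\equiv c_j\pmod2$, then any $y,y'\in W(c,\theta)$ with $\ell_{j,i}(y)=\ell_{j,i}(y')$ satisfy $\ell_{j,i+1}(y)=\ell_{j,i+1}(y')$.
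\end{enumerate}
\end{lemma}

\begin{proof}
Let $\FF$ be the field with $r$ elements. Let $\cP$ be the space of polynomials in $m$ variables over $\FF$ of degree less than $r/2$ in each variable. Its dimension is $(r/2)^m=n$. Fix $A\subseteq\FF$ with $|A|=r/2$ and write $A^m=\{z_1,\dots,z_n\}$. By interpolation, for every $c\in\{0,1\}^n$ there is $f_c\in\cP$ with $f_c(z_j)=c_j$ for all $j$.

Let $I:=\FF^m\times\FF\times[m]$, so that $|I|=mr^{m+1}=mr^2n$. Writing each field element as $m$ bits, we view $y\in\{0,1\}^I$ as an array of elements $y_{z,a}\in\FF$ indexed by $z\in\FF^m$ and $a\in\FF$. Let $u_y$ and $v_y$ be the unique polynomials of degree less than $r$ in each variable such that
\[
u_y(z)=\sum_{a\in\FF}y_{z,a}\qquad\text{and}\qquad v_y(z)=\sum_{a\in\FF}a\,y_{z,a}\qquad\text{for all }z\in\FF^m.
\]
Define
\[
W:=\{y:u_y\in\cP\}\qquad\text{and}\qquad P_c:=\{(z,f_c(z)):z\in\FF^m\}\times[m].
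\]
Prescribing $y$ outside $P_c$ leaves exactly one free entry $y_{z,f_c(z)}$ for each $z$. So $y\mapsto u_y$ is a bijection from $W(c,\theta)$ to $\cP$, and $|W(c,\theta)|=r^n$. Moreover, the value $v_y(z)-f_c(z)u_y(z)=\sum_a(a-f_c(z))y_{z,a}$ does not depend on the free entry. It follows that
\begin{equation}\label{eq:product}
v_y-v_{y'}=f_c\cdot(u_y-u_{y'})\qquad\text{for all }y,y'\in W(c,\theta).
\end{equation}
This is an identity of polynomials, since the two sides agree on $\FF^m$ and have degree less than $r$ in each variable.

Let $\fm_j$ be the ideal of all polynomials that vanish at $z_j$. The labels are
\[
\ell_{j,2b}(y):=u_y\bmod\fm_j^{b}\qquad\text{and}\qquad\ell_{j,2b+1}(y):=\bigl(u_y\bmod\fm_j^{b},\ v_y\bmod\fm_j^{b+1}\bigr).
\]
Property (a) holds because $\fm_j^0$ is the whole ring. Members of $\cP$ have total degree less than $mr/2=s/2$, so $\ell_{j,s}(y)$ determines $u_y$. This gives (b).

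For (c), write $i=2b+c_j$ and $u:=u_y-u_{y'}$. The assumption gives $u\in\fm_j^b$. If $c_j=0$, then $f_c\in\fm_j$, so $v_y-v_{y'}\in\fm_j^{b+1}$ by~\eqref{eq:product}, as required. If $c_j=1$, then the assumption and~\eqref{eq:product} also give $f_cu\in\fm_j^{b+1}$. As $f_c-1\in\fm_j$, we conclude that $u=f_cu-(f_c-1)u\in\fm_j^{b+1}$, again as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:labels} with $m:=\lfloor\sqrt{\log_2k}\rfloor-1$. Then
\[
k_0:=|I|+n(s+1)\le2mr^2n\le r^3n=2^{m^2+2m}\le k.
\]
Also $k<2^{(m+2)^2}=2^{5m+4}n$, whence
\begin{equation}\label{eq:n}
n\ge k\cdot2^{-5\sqrt{\log_2k}}.
\end{equation}

\emph{The fractional cover.} Let $N:=16|I|$ and $p:=1/N$. The ground set $X$ is the disjoint union of the following \emph{cells}:
\begin{itemize}
\item $k-k_0$ \emph{padding cells};
\item \emph{switch cells} $X_{\iota,b}$ for $\iota\in I$ and $b\in\{0,1\}$;
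\item \emph{chain cells} $X_{j,i,\ell,b}$ for $j\in[n]$, $0\le i\le s$, $\ell\in\ell_{j,i}(W)$ and $b\in\{0,1\}$.
\end{itemize}
We say that the elements of $X_{j,i,\ell,b}$ lie in \emph{chain $j$} at \emph{level $i$}. Those at level $s$ are the \emph{top} elements. Chain cells at level $0$ have $15N/16$ elements, and all other cells have $N$ elements. In each chain cell at a level $i\ge1$ we give half of the elements $x$ the colour $\chi(x)=0$ and the other half the colour $\chi(x)=1$.

For $y\in W$, a \emph{$(y,j)$-path} is a sequence $x_s,x_{s-1},\dots,x_0$ such that
\[
x_s\in X_{j,s,\ell_{j,s}(y),0}\qquad\text{and}\qquad x_i\in X_{j,i,\ell_{j,i}(y),\chi(x_{i+1})}\quad\text{for }0\le i<s.
\]
A \emph{$y$-edge} consists of one element of each padding cell, one element of $X_{\iota,y_\iota}$ for each $\iota\in I$, and the elements of one $(y,j)$-path for each $j\in[n]$. It has $k$ elements and determines $y$. Let $H$ be the set of all $y$-edges for all $y\in W$. Then $|H|=|W|N^k(15/16)^n\le(32k)^k$. We define $g:=\frac{2}{|W|}\one_H$. By~\eqref{eq:n}, for large $k$,
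\[
w(g,p)=2(15/16)^n\le\exp\left(-k\cdot2^{-6\sqrt{\log_2k}}\right).
\]

\emph{The random set.} Choose $c\in\{0,1\}^n$ and $\theta\in\{0,1\}^I$ uniformly and independently. We form $S\subseteq X$ by the following further choices, all uniform and independent.
\begin{enumerate}[(1)]
\item Take one element from each padding cell.
\item For $\iota\in P_c$, take one element from $X_{\iota,0}$ and one from $X_{\iota,1}$.
\item For $\iota\in I\setminus P_c$, take two elements from $X_{\iota,\theta_\iota}$, with replacement.
\item Pick a \emph{representative} in every chain cell. For each $y\in W(c,\theta)$ and $j\in[n]$, take the elements of the unique $(y,j)$-path that consists of representatives.
\end{enumerate}

\begin{claim}\label{cl:spread}
Every $U\subseteq X$ satisfies $\PP(U\subseteq S)\le(8/7)^np^{|U|}$. If $U$ contains no top element, then $\PP(U\subseteq S)\le p^{|U|}$.
\end{claim}

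\begin{proof}[Proof of Claim~\ref{cl:spread}]
Let $U_j$ be the part of $U$ in chain $j$, and let $U_0$ be the part in padding and switch cells. We first note that
\begin{equation}\label{eq:switch}
\PP(U_0\subseteq S\mid c)\le p^{|U_0|}.
\end{equation}
Indeed, given $c$, the padding cells and the pairs $X_{\iota,0}\cup X_{\iota,1}$ behave independently, and the bound is clear in steps (1) and (2). In step (3), averaging over $\theta_\iota$, a given element is taken with probability at most $\frac12\cdot\frac2N=p$. Two given elements are taken with probability at most $\frac12\cdot\frac2{N^2}=p^2$, and three elements are never taken.

Now condition on $c$, $\theta$ and steps (1)--(3). The events $U_j\subseteq S$ for $j\in[n]$ are then independent. The event $U_j\subseteq S$ requires all elements of $U_j$ to be representatives. By Lemma~\ref{lem:labels}(a), chain $j$ has only two cells at level $0$. So this requirement is met with probability at most
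\[
(16/15)^2p^{|U_j|}\le\tfrac87\,p^{|U_j|}.
\]
Together with~\eqref{eq:switch}, this proves the first assertion.

Suppose that $U$ has no top element and that $U_j\ne\emptyset$. Let $i<s$ be the highest level met by $U_j$, and fix an element $x$ of $U_j$ at this level, say $x\in X_{j,i,\ell,b}$. Assume that $c_j\equiv i\pmod2$. If no $y\in W(c,\theta)$ has $\ell_{j,i}(y)=\ell$, then $x\notin S$. Otherwise, by Lemma~\ref{lem:labels}(c), all such $y$ have the same label $\ell':=\ell_{j,i+1}(y)$. Then $x\in S$ is possible only if the representative of $X_{j,i+1,\ell',0}$ or that of $X_{j,i+1,\ell',1}$ has colour $b$. This event has probability $3/4$. It is independent of the representatives of the cells met by $U_j$, because $U_j$ avoids level $i+1$.

Hence the conditional probability of $U_j\subseteq S$ is at most $\frac87\alpha_jp^{|U_j|}$, where $\alpha_j:=3/4$ if $c_j\equiv i\pmod 2$ and $\alpha_j:=1$ otherwise. For fixed $U$, the factor $\alpha_j$ depends only on $c_j$ and has mean $7/8$. By~\eqref{eq:switch},
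\[
\PP(U\subseteq S\mid c)\le p^{|U|}\prod_{j\in[n]:\,U_j\ne\emptyset}\tfrac87\,\alpha_j.
\]
Averaging over $c$ gives the second assertion.
\end{proof}

\emph{No cheap cover exists.} Let $G\subseteq2^X$ satisfy $w(G,p)\le1/2$, and consider three events.
\begin{itemize}
\item Some member of $G$ without top elements lies in $S$. By Claim~\ref{cl:spread}, this has probability at most $1/2$.
\item At least $r^n/2$ members of $G$ lie in $S$. By Claim~\ref{cl:spread} and Markov's inequality, this has probability at most $(8/(7r))^n\le1/8$.
\item The two elements in step (3) coincide for some $\iota$. This has probability at most $|I|/N=1/16$.
\end{itemize}
Fix an outcome in which none of them occurs. From each member of $G$ inside $S$ select a top element, and let $S'$ be $S$ without the selected elements. Then $S'\notin\up G$, and fewer than $r^n/2$ elements were removed.

For each of the $r^n$ words $y\in W(c,\theta)$, the set $S$ contains $2^{|I\setminus P_c|}$ $y$-edges. By Lemma~\ref{lem:labels}(b), a top element lies in $y$-edges for at most one of these words. So more than half of the words keep all their edges in $S'$. For fixed $c$, the distinct sets $W(c,\theta)$ partition $W$ into $2^{|I\setminus P_c|}$ classes of size $r^n$. Therefore
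\[
H[S']\ge\tfrac12\,r^n\,2^{|I\setminus P_c|}=\tfrac12|W|,
\]
which means that $S'\in\up g$. Thus $G$ does not cover $\up g$, and $\up g$ is not $p$-small.
\end{proof}

\section{Proofs of Corollaries~\ref{cor:local},~\ref{cor:uniform} and~\ref{cor:sharp}}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
For $d\in\NN$ let $g_d(T):=2^dg(T)$ if $T\in\supp(g)$ and $d(T)=d$, and let $g_d(T):=0$ otherwise. Then $\Delta_d(\supp(g_d))\le1$. Since $g=\sum_d2^{-d}g_d$, we have $\up g\subseteq\bigcup_d\up{g_d}$. Take the union of the covers that Theorem~\ref{thm:main} gives for the functions $g_d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
We have $w(g,p/L)=1/(2C^d\Delta)$. Theorem~\ref{thm:main} at density $p/L$ gives a cover of weight at most $1/2$, and such a cover cannot contain $\emptyset$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
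Write $\delta_k:=2^{-6\sqrt{\log_2k}}$.

(i) The upper bound is Theorem~\ref{thm:main}. For the function $g$ in Theorem~\ref{thm:lower}, every cover of $\up g$ has weight at least $\frac12e^{\delta_kk}w(g,p)$. This function satisfies $\Delta_d(\supp(g))\le\Delta$ whenever $k\le d$ or $(32k)^k\le\Delta$. The largest such $k$ is $(d+\log\Delta)^{1-o(1)}$, and $\delta_kk=k^{1-o(1)}$.

(ii) Corollary~\ref{cor:uniform} gives $L_k^{\mathrm{lin}}\le(2C^2)^{1/k}$. For the lower bound, let $g$ equal $1/2$ on three disjoint $k$-sets $T_1,T_2,T_3$ and vanish elsewhere. Let $p^k=2/3$, so that $w(g,p)=1$, and put $\rho:=(p/L)^k$. A cover must contain a subset of each of the three sets $T_a\cup T_b$ with $a\ne b$. A nonempty set lies in at most two of them, and if it lies in two, then it lies in a single $T_a$. So a cover without $\emptyset$ has weight at least $\min\{\rho+\rho^2,3\rho^2\}$ at density $p/L$. This exceeds $1$ for $\rho\ge5/8$. Hence $L_k^{\mathrm{lin}}\ge(16/15)^{1/k}$.

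Now take $g$ and $p$ from Theorem~\ref{thm:lower}, and let $g'$ consist of two copies of $g$ on disjoint ground sets. A cover of $\up{g'}$ without $\emptyset$ contains disjoint covers for the two copies, so its weight at $p$ exceeds $1$. As $\up{g'}\neq\emptyset$, there is $p'\le1$ with $w(g',p')=1$. For large $k$ we conclude that
\[
L_k\ge p'/p=(2w(g,p))^{-1/k}\ge2^{-1/k}e^{\delta_k}\ge1+2^{-7\sqrt{\log_2k}}.
\]

(iii) Let $k$ be the largest integer with $\delta_k\ge2\varepsilon$, so that $\log k=\Theta(\log^2(1/\varepsilon))$. Take $g$ and $p$ from Theorem~\ref{thm:lower}. Then $w(g,(1+\varepsilon)p)\le e^{-\varepsilon k}$, while every cover of $\up g$ has weight more than $1/2$ at $p$. Thus $K\ge\frac12e^{\varepsilon k}$, which is of the claimed form.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DK} B.~DeMarco and J.~Kahn, Note on a problem of M.~Talagrand, \emph{Random Structures Algorithms} 47 (2015), 663--668.

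\bibitem{DKP} Q.~Dubroff, J.~Kahn and J.~Park, Note on a conjecture of Talagrand: expectation thresholds vs.\ fractional expectation thresholds, arXiv:2412.00917.

\bibitem{FW} X.~Fang and T.~Wang, A log-star comparison between expectation threshold and fractional expectation threshold, arXiv:2609.30680.

\bibitem{FP} T.~Fischer and Y.~Person, Some results on fractional vs.\ expectation thresholds, \emph{Electron. J. Combin.} 32 (2025), P3.39; arXiv:2311.08163.

\bibitem{FP25} T.~Fischer and Y.~Person, Further remarks on fractional vs.\ expectation thresholds, arXiv:2505.21782.

\bibitem{FP26} T.~Fischer and Y.~Person, Fractional vs.\ expectation thresholds: an exposition of a variation of OpenAI's proof of Talagrand's conjecture, arXiv:2612.46441.

\bibitem{FKNP} K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park, Thresholds versus fractional expectation-thresholds, \emph{Ann. of Math.} 194 (2021), 475--495.

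\bibitem{FKP} K.~Frankston, J.~Kahn and J.~Park, On a problem of M.~Talagrand, \emph{Random Structures Algorithms} 61 (2022), 710--723.

\bibitem{KSY} S.~Kopparty, S.~Saraf and S.~Yekhanin, High-rate codes with sublinear-time decoding, \emph{J. ACM} 61 (2014), Art.~28.

\bibitem{KZ} A.~Kupavskii and D.~Zakharov, Spread approximations for forbidden intersections problems, arXiv:2203.13379.

\bibitem{OAI} OpenAI, Integral and fractional expectation thresholds are equivalent, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{Park} J.~Park, A dimension-free comparison between expectation thresholds and fractional expectation thresholds, arXiv:2609.14681.

\bibitem{PP} J.~Park and H.~T.~Pham, A proof of the Kahn--Kalai conjecture, \emph{J. Amer. Math. Soc.} 37 (2024), 235--243.

\bibitem{Pham} H.~T.~Pham, A sharp version of Talagrand's selector process conjecture, with applications to rounding fractional covers and Bernoulli Sudakov minoration, arXiv:2412.03540.

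\bibitem{Spe} J.~Spencer, Tur\'an's theorem for $k$-graphs, \emph{Discrete Math.} 2 (1972), 183--186.

\bibitem{Tal} M.~Talagrand, Are many small sets explicitly small?, \emph{Proc. 42nd ACM Symposium on Theory of Computing} (2010), 13--36.

\end{thebibliography}

\end{document}
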